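\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmmain}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\LR}{\mathbb{L}(\bar{\mathcal{R}})}

\begin{document}

\begin{center}
{\Large\sc On closed sets of $Q$-points}\\[1.8ex]
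\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\small {\bf Abstract.} We prove in \textsf{ZFC} that the closure of any infinite set of pairwise non-isomorphic $Q$-points contains a copy of $\beta\omega$ which consists of pairwise non-isomorphic $Q$-points and is the set of extensions of a single $Q$-filter. This removes the additional hypotheses from a theorem of Horvath and \"Ozalp \cite{HO} and answers both of their questions, as well as a question of Borodulin--Nadzieja, Mart{\'\i}nez-Celis, Morawski and {\'S}wierczy{\'n}ska \cite{BMMS}. We also obtain such a copy of $\beta\omega$ from one non-atomic $Q^+$-measure, or from one $Q$-point that is not a weak $P$-point. Consistently, a single such copy represents all $Q$-points, while under \textsf{CH} this fails in a strong way.}
\end{quote}

\section{Introduction}

The aim of this paper is to determine exactly when there is an infinite closed set of $Q$-points in $\omega^*$. Whenever we speak of the number of $Q$-points, we count them up to isomorphism.

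There may be no $Q$-points, by Miller \cite{Miller}, and there may be any given finite number of them, by work of Halbeisen, Horvath, \"Ozalp and Shelah \cite{HHS,HHO}. On the other hand, Mill\'an \cite{Millan} obtained an infinite closed set of $Q$-points from $\operatorname{cov}(\mathcal M)=\fd$. Building on the analysis of near coherence by Banakh and Blass \cite{BB}, Horvath and \"Ozalp \cite{HO} recently proved that infinitely many $Q$-points give rise to a closed set of $2^{\fc}$ many $Q$-points, provided that one of the following holds: $\fu\neq\fd$; some $\omega^*$-discrete ultrafilter has character $>\fd$; or there are infinitely many Ramsey ultrafilters. For $\fu=\fd$ their construction yields $2^{\fd}$ many $Q$-points, but no closed set. So if $\fu=\fd=\fc$, for instance, the number of $Q$-points is finite or $2^{\fc}$, and yet the problem of closed sets remains.

We show that no additional hypothesis is needed. We also strengthen the conclusion, weaken the assumption, and show that the result is sharp in two respects. Below, $[\cF]$ is the set of ultrafilters containing the filter $\cF$.

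\begin{thmmain}~
\begin{enumerate}
\item Let $X$ be an infinite set of pairwise non-isomorphic $Q$-points. There is a $Q$-filter $\cF$ such that $[\cF]$ is homeomorphic to $\beta\omega$ and its $2^{\fc}$ elements are pairwise non-isomorphic. Moreover, $[\cF]$ can be found inside the closure of $X$.
\item Such a $Q$-filter exists if and only if some $Q$-point is not a weak $P$-point, and if and only if there is a non-atomic $Q^+$-measure.
\item It is consistent that there is such a $Q$-filter $\cF$ for which every $Q$-point is isomorphic to an element of $[\cF]$.
\item Under \textsf{CH}, there is an infinite set $X$ of pairwise non-isomorphic $Q$-points such that no closed set of $Q$-points contains isomorphic copies of infinitely many elements of $X$.
\end{enumerate}
\end{thmmain}

Items (1) and (2) answer Questions 6.1 and 6.2 of \cite{HO}. They also show that infinitely many $Q$-points always yield a non-atomic $Q$-measure, which settles Question 7.4 of Borodulin--Nadzieja, Mart{\'\i}nez-Celis, Morawski and {\'S}wierczy{\'n}ska \cite{BMMS}, and that they always yield $2^{\fc}$ many Tukey-top $Q$-points, which completes results of Raghavan \cite{Rag} and of \cite{HO}. By item (3), one cannot prove that there is even one isomorphism class of $Q$-points beyond those in a single copy of $\beta\omega$ of this kind. By item (4), the filter in (1) cannot in general be obtained by intersecting an infinite subfamily of $X$, as it can for Ramsey ultrafilters.

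The proof of (1) starts from the recursive constructions in \cite{BB} and \cite[Section 5]{HO}. The new ingredient is a dichotomy which allows us to run countably many of these recursions while keeping their outcomes apart. For (3) we follow the strategy of \cite{HHS,HHO}, which goes back to \cite{Miller}.

\section{Preliminaries}

Unless stated otherwise, filters are proper filters on $\omega$ containing the cofinite sets, and ultrafilters are non-principal. A set is \emph{$\cF$-positive} if it meets every member of $\cF$. We write $\chi(\cF)$ for the least size of a base of $\cF$, and $f(\cF)=\{N: f^{-1}[N]\in\cF\}$. As usual, $\fu$ is the least character of an ultrafilter and $\fd$ is the dominating number.

\begin{defn}
We call $\cF$ a \emph{$Q$-filter} if every finite-to-one function is injective on some member of $\cF$, and a \emph{$Q$-point} if it is moreover an ultrafilter.\footnote{In \cite{HO}, only interval partitions are considered. By Lemma \ref{lem:cofinal}(i) this makes no difference for non-meager filters, in particular for ultrafilters.}
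\end{defn}

Ultrafilters $\cU,\cV$ are \emph{nearly coherent} if $f(\cU)=f(\cV)$ for some finite-to-one $f$. This is an equivalence relation, and on $Q$-points it coincides with isomorphism (see \cite{Blass}). An ultrafilter is a \emph{weak $P$-point} if it is not an accumulation point of a countable subset of $\omega^*$. Recall that $P$-points are weak $P$-points, that finite-to-one images of $P$-points are $P$-points, and that the Ramsey ultrafilters are the $P$-points which are $Q$-points.

A sequence $\langle\cU_n:n\in A\rangle$ of ultrafilters, where $A\subseteq\omega$, is \emph{discrete} if there are pairwise disjoint sets $B_n\in\cU_n$. For this it suffices that no term lies in the closure of the later terms. Every infinite subset of $\omega^*$ contains an infinite discrete sequence. For $\cV\in\beta\omega$, let
\[\cV\text{-}\lim_n\cU_n=\{B:\{n:B\in\cU_n\}\in\cV\}.\]
This depends continuously on $\cV$ and commutes with taking images. The set of all these limits is $[\bigcap_n\cU_n]$, the closure of $\{\cU_n:n\in\omega\}$. If $\langle\cU_n:n\in A\rangle$ is discrete, then distinct $\cV,\cV'\in\beta\omega$ containing $A$ give distinct limits.

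\begin{defn}
A sequence $\langle\cW_j:j\in\omega\rangle$ is \emph{stably discrete} if $\langle f(\cW_j):j\in\omega\rangle$ is discrete for every finite-to-one $f$.
\end{defn}

For example, pairwise non-isomorphic Ramsey ultrafilters form a stably discrete sequence, as their images are distinct $P$-points. The second part of the next lemma is the argument of \cite[Proposition 4.7]{HO}.

\begin{lem}\label{lem:stable}
Let $\langle\cW_j:j\in\omega\rangle$ be stably discrete and $\cF=\bigcap_j\cW_j$. Then $[\cF]$ is homeomorphic to $\beta\omega$, and no two of its elements are nearly coherent. If each $\cW_j$ is a $Q$-point, then $\cF$ is a $Q$-filter.
\end{lem}

\begin{proof}
For each finite-to-one $f$, including the identity, the continuous map $\cV\mapsto f(\cV\text{-}\lim_j\cW_j)=\cV\text{-}\lim_jf(\cW_j)$ is injective on $\beta\omega$. This gives the first assertion. For the second, choose pairwise disjoint $N_j\in f(\cW_j)$ and sets $S_j\in\cW_j$ on which $f$ is injective. Then $f$ is injective on $\bigcup_j(S_j\cap f^{-1}[N_j])\in\cF$.
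\end{proof}

\begin{lem}[Ketonen \cite{Ket}]\label{lem:ketonen}
If $\chi(\cH)<\fd$, then every decreasing sequence of $\cH$-positive sets has an $\cH$-positive pseudo-intersection. In particular, ultrafilters of character $<\fd$ are $P$-points.
\end{lem}

Throughout the paper, we let
\[\kappa=\min\{\fu,\fd\},\]
and we call a filter \emph{small} if its character is less than $\kappa$. A filter generated by a small filter and fewer than $\kappa$ further sets is small. Since a small filter $\cH$ cannot be made into an ultrafilter by adding one set, every $\cH$-positive set splits into two, and hence into infinitely many, disjoint $\cH$-positive sets.

By a \emph{measure} we mean a finitely additive probability measure on $\mathcal P(\omega)$ that vanishes on finite sets. It is \emph{non-atomic} if $\omega$ has finite partitions into sets of arbitrarily small measure. We put $\cF_\mu=\{A:\mu(A)=1\}$ and $f(\mu)(N)=\mu(f^{-1}[N])$.

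By the Jalili-Naini--Talagrand theorem (see \cite[Theorem 4.1.2]{BJ}), a filter is non-meager if and only if, for every interval partition, one of its members misses infinitely many intervals. Each $\cF_\mu$ is non-meager: there are uncountably many almost disjoint infinite unions of intervals, and only countably many of them have positive measure. Taking $\mu=\sum_n2^{-n-1}\delta_{\cU_n}$, we see that countable intersections of ultrafilters are non-meager.

\section{Cofinal families of finite-to-one functions}

We need a version of the test families of \cite{BB,HO} that handles discreteness, near coherence and the $Q$-point property simultaneously. The arguments in this section are adapted from those papers.

\begin{defn}
Let $\cF$ be a filter and let $f,g$ be finite-to-one. We write $f\preceq_\cF g$ if there are $F\in\cF$ and $h\in{}^\omega\omega$ with $g=h\circ f$ on $F$. A family of finite-to-one functions is \emph{cofinal over $\cF$} if it is cofinal in this preorder.
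\end{defn}

In this situation,
\begin{equation}\label{eq:pull}
N\in g(\cU)\iff h^{-1}[N]\in f(\cU)\qquad\text{for all }\cU\in[\cF].
\end{equation}
Thus, for ultrafilters in $[\cF]$, equality of $f$-images implies equality of $g$-images, and discreteness of a sequence of $g$-images implies discreteness of the $f$-images. Also, if $g$ is injective on $S$, then $f$ is injective on $S\cap F$. We use these remarks freely.

\begin{fact}\label{fact:glue}
Let $\cF$ be non-meager and $J$ an interval partition. There are $F\in\cF$ and a non-decreasing finite-to-one $g$ such that $g(x)=g(y)$ whenever $x,y\in F$ lie in equal or adjacent intervals of $J$.
\end{fact}

\begin{proof}
Take $F\in\cF$ missing infinitely many intervals, and let $g(x)$ be the number of missed intervals that lie entirely below $x$.
\end{proof}

\begin{lem}\label{lem:cofinal}
Let $\cF$ be non-meager.
\begin{enumerate}[label=(\roman*)]
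\item Any countably many finite-to-one functions have a non-decreasing $\preceq_\cF$-upper bound.
\item Assume that $\fd\leq\fu$, or that there is an ultrafilter $\cW$ of character $\fu$ with $f(\cF)\not\subseteq f(\cW)$ for all finite-to-one $f$. Then there is a cofinal family $\{f_\alpha:\alpha<\kappa\}$ over $\cF$.
\end{enumerate}
\end{lem}

\begin{proof}
For increasing $d\in{}^\omega\omega$, put $j_0=0$ and $j_{k+1}=j_k+d(j_k)+1$, and let $g_d$ be given by Fact \ref{fact:glue} for the intervals $[j_k,j_{k+1})$. Suppose that $\max\{y:f(y)=f(x)\}\leq d(x)$ for almost all $x$. Then any two sufficiently large numbers with the same $f$-value lie in equal or adjacent intervals, so $f\preceq_\cF g_d$. This proves (i). Letting $d$ range over a dominating family, it also proves (ii) if $\fd\leq\fu$.

Now let $\fu<\fd$ and let $\cW$ be as in (ii). For $W$ in a base of $\cW$ of size $\fu$, put $g_W(x)=|W\cap x|$. By (i), it suffices to bound each non-decreasing finite-to-one $f$ by some $g_W$. Take $N\in f(\cF)\setminus f(\cW)$ and a basic $W$ disjoint from $F=f^{-1}[N]\in\cF$. Every fibre of $f$ inside $F$ is an interval disjoint from $W$, so $g_W$ is constant on it. Hence $f\preceq_\cF g_W$.
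\end{proof}

\section{Closed sets of pairwise non-isomorphic $Q$-points}

In view of Lemma \ref{lem:stable}, item (1) of the Main Theorem is a consequence of the following result.

\begin{thm}\label{thm:main}
Let $X$ be an infinite set of pairwise non-nearly coherent ultrafilters. Then the closure of $X$ contains a stably discrete sequence. If $X$ consists of $Q$-points, the terms of this sequence can be chosen to be $Q$-points.
\end{thm}

Fix distinct $\cU_n\in X$ for $n\in\omega$, and put $\cF_0=\bigcap_n\cU_n$. If $\fu<\fd$, fix also an ultrafilter $\cW$ of character $\fu$. After discarding at most one $\cU_n$, we may assume that none of them is nearly coherent with $\cW$. Then for every finite-to-one $f$, the $P$-point $f(\cW)$ differs from all $f(\cU_n)$ and so lies outside their closure. That is, $f(\cF_0)\not\subseteq f(\cW)$. In all cases, therefore, Lemma \ref{lem:cofinal} provides a cofinal family $\{f_\alpha:\alpha<\kappa\}$ over $\cF_0$. In this section, $\preceq$ means $\preceq_{\cF_0}$.

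For finite-to-one $f$, an ultrafilter $\cV$ and $N\subseteq\omega$, write
\[L(\cV)=\cV\text{-}\lim_n\cU_n,\qquad L_f(\cV)=f(L(\cV)),\qquad N^f=\{n:N\in f(\cU_n)\}.\]
Thus $L(\cV)\in[\cF_0]$, and $N\in L_f(\cV)$ if and only if $N^f\in\cV$.

\begin{defn}
A set $A\subseteq\omega$ is \emph{$f$-sparse} if for every $m\in\omega$ there is $N\in f(\cU_m)$ such that $N^f\cap A$ is finite. An ultrafilter is \emph{sparse} if it contains an $f$-sparse set for every finite-to-one $f$.
\end{defn}

The union of two $f$-sparse sets is $f$-sparse. Since the $f(\cU_n)$ are distinct, $\langle f(\cU_n):n\in A\rangle$ is discrete whenever $A$ is $f$-sparse. By \eqref{eq:pull}, if $f\preceq g$, then every $g$-sparse set is $f$-sparse. The next two lemmas are variants of Lemma 5.2 and Theorem 5.1 of \cite{HO}, which in turn rest on \cite[Lemma 7]{BB}.

\begin{lem}\label{lem:sparse}
For every small filter $\cH$ and every finite-to-one $f$, there is an $\cH$-positive $f$-sparse set.
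\end{lem}

\begin{proof}
Take any $\cV\in[\cH]$. For all $m$, with at most one exception $m_0$, we can choose $N_m\in f(\cU_m)\setminus L_f(\cV)$. The complements of the sets $N_m^f$ belong to $\cV$, so Lemma \ref{lem:ketonen} gives an $\cH$-positive set $A$ almost disjoint from each $N_m^f$. If there is no exception, $A$ is $f$-sparse.

Otherwise, remove $m_0$ from $A$. Then $\langle f(\cU_n):n\in A\rangle$ is discrete, as witnessed by disjoint sets $B_n$, say. Split $A$ into disjoint $\cH$-positive sets $A_0,A_1$. For some $i<2$, the complement $N$ of $\bigcup_{n\in A_i}B_n$ belongs to $f(\cU_{m_0})$. As $N^f\cap A_i=\varnothing$, the set $A_i$ is $f$-sparse.
\end{proof}

\begin{lem}\label{lem:sparseuf}~
\begin{enumerate}[label=(\roman*)]
\item Every small filter is contained in infinitely many sparse ultrafilters.
\item If $\cV\neq\cV'$ are sparse, then $L_f(\cV)\neq L_f(\cV')$ for all finite-to-one $f$.
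\item If $\cV$ is sparse and all $\cU_n$ are $Q$-points, then $L(\cV)$ is a $Q$-point.
\end{enumerate}
\end{lem}

\begin{proof}
(i) First add any one of infinitely many disjoint positive sets to the filter. Then, by recursion on $\alpha<\kappa$, use Lemma \ref{lem:sparse} to add an $f_\alpha$-sparse set. The filters occurring before stage $\kappa$ are small, and every ultrafilter containing the final filter is sparse.

(ii) Taking a union of two $f$-sparse sets, we find an $f$-sparse $A\in\cV\cap\cV'$. The sequence $\langle f(\cU_n):n\in A\rangle$ is discrete, so the two limits differ.

(iii) Let $A\in\cV$ be $f$-sparse. For $n\in A$, choose disjoint $B_n\in f(\cU_n)$ and sets $S_n\in\cU_n$ on which $f$ is injective. Then $f$ is injective on $\bigcup_{n\in A}(S_n\cap f^{-1}[B_n])\in L(\cV)$.
\end{proof}

It remains to pass from distinct limits to discrete ones. The difficulty is that, given countably many infinite closed sets, one cannot always pick a point from each so as to obtain a discrete sequence. We show that either the difficulty can be bypassed, or all the closed sets that arise have infinitely many points in common after a further finite-to-one map is applied.

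\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:sparseuf}(iii), it suffices to find sparse ultrafilters $\cV_j$ such that $\langle L_f(\cV_j):j\in\omega\rangle$ is discrete for every finite-to-one $f$. Say that a filter $\cH'$ \emph{avoids} an ultrafilter $\cV$ if $L_f(\cV')\neq L_f(\cV)$ for all $\cV'\in[\cH']$ and all finite-to-one $f$.

\medskip
\noindent\emph{Case 1. For every small $\cH$, there are a sparse ultrafilter $\cV\supseteq\cH$ and a small $\cH'\supseteq\cH$ that avoids $\cV$.}

Let $\cH_0$ be the filter of cofinite sets. Given $\cH_j$, choose a sparse $\cV_j\supseteq\cH_j$ and a small $\cH_{j+1}\supseteq\cH_j$ avoiding $\cV_j$. For every $f$, the compact set $\{L_f(\cV'):\cV'\in[\cH_{j+1}]\}$ contains $L_f(\cV_i)$ for all $i>j$, but not $L_f(\cV_j)$. Hence $\langle L_f(\cV_j):j\in\omega\rangle$ is discrete.

\medskip
\noindent\emph{Case 2. There is a small $\cH$ such that no small $\cH'\supseteq\cH$ avoids any sparse ultrafilter $\cV\supseteq\cH$.}

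We claim that for all small filters $\cH_j\supseteq\cH$, $j\in\omega$, and every finite-to-one $f$, there are pairwise disjoint sets $N_j$ such that $N_j^f$ is $\cH_j$-positive for each $j$.

To see this, use Lemma \ref{lem:sparseuf}(i) to fix distinct sparse ultrafilters $\cS_i\supseteq\cH$ for $i\in\omega$. Since $\cH_j$ does not avoid $\cS_i$, there are $\cV_{i,j}\in[\cH_j]$ and a finite-to-one $g_{i,j}$ with $L_{g_{i,j}}(\cV_{i,j})=L_{g_{i,j}}(\cS_i)$. By Lemma \ref{lem:cofinal}(i), let $g$ be a $\preceq$-upper bound of $f$ and all the $g_{i,j}$. Then
\[L_g(\cV_{i,j})=L_g(\cS_i)\qquad\text{for all }i,j\in\omega.\]
The ultrafilters $L_g(\cS_i)$ are distinct by Lemma \ref{lem:sparseuf}(ii), so they have a discrete subsequence $\langle L_g(\cS_{i(j)}):j\in\omega\rangle$. Thus $\langle L_g(\cV_{i(j),j}):j\in\omega\rangle$ is discrete. As $f\preceq g$, so is $\langle L_f(\cV_{i(j),j}):j\in\omega\rangle$. Choose pairwise disjoint $N_j\in L_f(\cV_{i(j),j})$. Then $N_j^f\in\cV_{i(j),j}$ is $\cH_j$-positive, and the claim follows.

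Now we build increasing sequences of filters $\langle\cH_j^\alpha:\alpha\leq\kappa\rangle$, simultaneously for all $j$. We start with $\cH_j^0=\cH$ and take unions at limits. At stage $\alpha<\kappa$, apply the claim to $f_\alpha$ and the filters $\cH_j^\alpha$, obtaining disjoint sets $N_{\alpha,j}$ for $j\in\omega$. To form $\cH_j^{\alpha+1}$, first add $(N_{\alpha,j})^{f_\alpha}$ to $\cH_j^\alpha$, and then add an $f_\alpha$-sparse set by Lemma \ref{lem:sparse}. Each step adds two generators, so $\cH_j^\alpha$ is small for all $\alpha<\kappa$.

Finally, pick $\cV_j\in[\cH_j^\kappa]$. Each $\cV_j$ is sparse. For each $\alpha$, the sets $N_{\alpha,j}$ witness that $\langle L_{f_\alpha}(\cV_j):j\in\omega\rangle$ is discrete. Since the $f_\alpha$ are cofinal, the same holds for every finite-to-one function.
\end{proof}

Banakh and Blass \cite{BB} proved that if there are infinitely many near coherence classes, then some infinite closed set consists of pairwise non-nearly coherent ultrafilters. Theorem \ref{thm:main} and Lemma \ref{lem:stable} give a local form of this, with no assumption on $\fu$ and $\fd$.

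\begin{cor}
A closed subset of $\omega^*$ either meets only finitely many near coherence classes, or contains a copy of $\beta\omega$ that meets each class at most once.
\end{cor}

\section{Weak $P$-points and $Q^+$-measures}

In this section we prove item (2) of the Main Theorem. We begin with limits of countable sets.

\begin{prop}\label{prop:weakP}
If a $Q$-point $\cU$ is an accumulation point of a countable set $X\subseteq\omega^*$, then $X$ contains infinitely many pairwise non-isomorphic $Q$-points.
\end{prop}

\begin{proof}
For each element of $X$ that is not a $Q$-point, choose a finite-to-one function witnessing this. For each nearly coherent pair in $X$, choose a function witnessing near coherence. Let $g$ be an upper bound of all these functions over the filter $\bigcap X$, and let $g$ be injective on $S\in\cU$. Infinitely many elements of $X$ contain $S$. By the choice of $g$, all of these are $Q$-points. They have distinct $g$-images, so no two of them are nearly coherent.
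\end{proof}

\begin{defn}[\cite{BMMS}]
For a measure $\mu$ and a finite-to-one $f$, let $q_\mu(f)$ be the supremum of $\mu(S)$ over the sets $S$ on which $f$ is injective. We call $\mu$ a \emph{$Q^+$-measure} if $q_\mu(f)>0$ for all $f$, an \emph{almost $Q$-measure} if $q_\mu(f)=1$ for all $f$, and a \emph{$Q$-measure} if $\cF_\mu$ is a $Q$-filter.
\end{defn}

It is shown in \cite{BMMS} that a $Q^+$-measure yields an almost $Q$-measure. We include an argument, since we need to preserve non-atomicity.

\begin{lem}\label{lem:almost}
If $\mu$ is a $Q^+$-measure, then there is an almost $Q$-measure $\nu$, which is non-atomic if $\mu$ is.
\end{lem}

\begin{proof}
If $f\preceq_{\cF_\mu}g$, then $q_\mu(g)\leq q_\mu(f)$. By Lemma \ref{lem:cofinal}(i), $q_\mu$ therefore attains a minimum $q>0$, say at $f$. Choose sets $S_i$ on which $f$ is injective with $\mu(S_i)\to q$, and put $\nu_i(N)=\mu(S_i\cap f^{-1}[N])$. If $f$ is injective on $S$, it is also injective on $(S\cap f^{-1}[N])\cup(S_i\setminus f^{-1}[N])$, and so
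\begin{equation}\label{eq:patch}
\mu(S\cap f^{-1}[N])\leq\nu_i(N)+q-\mu(S_i).
\end{equation}
Taking $S=S_k$, we see that the $\nu_i$ are uniformly Cauchy. Let $\nu=q^{-1}\lim_i\nu_i$. This is a measure, and \eqref{eq:patch} gives $\mu(S)\leq q\,\nu(f[S])$ whenever $f$ is injective on $S$.

Let $g$ be finite-to-one and $\varepsilon>0$. Since $q_\mu(g\circ f)\geq q$, the function $g\circ f$ is injective on some $S$ with $\mu(S)>q(1-\varepsilon)$. Then $g$ is injective on $f[S]$ and $\nu(f[S])>1-\varepsilon$. Finally, if $\mu$ is non-atomic, then so is each $\nu_i$, because $f$ is injective on $S_i$. Non-atomicity passes to the uniform limit.
\end{proof}

\begin{thm}\label{thm:measure}
If $\nu$ is a non-atomic almost $Q$-measure, then $[\cF_\nu]$ contains infinitely many pairwise non-isomorphic $Q$-points.
\end{thm}

\begin{proof}
First, $f(\nu)$ is non-atomic for every finite-to-one $f$. Indeed, let $f$ be injective on $S$ with $\nu(S)>1-\varepsilon$, and split $S$ into finitely many sets of measure $<\varepsilon$. Their images, together with $\omega\setminus f[S]$, partition $\omega$ into sets of $f(\nu)$-measure $<2\varepsilon$. It follows that every ultrafilter contains sets of arbitrarily small $f(\nu)$-measure, and that every $P$-point contains an $f(\nu)$-null set. By Lemmas \ref{lem:ketonen} and \ref{lem:cofinal}(ii), there is a cofinal family $\{f_\alpha:\alpha<\kappa\}$ over $\cF_\nu$.

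Let $r\in\omega$ and $\cU_0,\dots,\cU_{r-1}\in[\cF_\nu]$. It suffices to find a $Q$-point in $[\cF_\nu]$ that is nearly coherent with none of them.

\medskip
\noindent\emph{Claim. Let $\cH$ be a small filter consisting of sets of positive measure, and let $f$ be finite-to-one. There is a set $S$ on which $f$ is injective such that $f[S]\notin f(\cU_i)$ for $i<r$, and $\nu(S\cap H)>0$ for all $H\in\cH$.}

\medskip
Extend $\cH\cup\cF_\nu$ to an ultrafilter $\cV$. Choose $\omega=N_0\supseteq N_1\supseteq\cdots$ in $f(\cV)$ with $f(\nu)(N_k)\to0$, and put $R_k=f^{-1}[N_k\setminus N_{k+1}]$. For $H\in\cH$ and $j\in\omega$ we have
\[0<\nu(H\cap f^{-1}[N_j])=\sum_{k\geq j}\nu(H\cap R_k),\]
so $D_H=\{k:\nu(H\cap R_k)>0\}$ is infinite. Since $D_H$ is monotone in $H$, these sets and the cofinite sets generate a small filter. That filter has $r+1$ disjoint positive sets. For one of them, call it $D$, the set $\bigcup_{k\in D}(N_k\setminus N_{k+1})$ belongs to none of the $f(\cU_i)$.

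Let $k(H,j)$ be the least $k\geq j$ in $D\cap D_H$. As $\chi(\cH)<\fd$, there is an increasing $h:\omega\to\omega\setminus\{0\}$ such that for every $H$ in some base of $\cH$ there is $j$ with
\[h(j)>1/\nu(H\cap R_{k(H,j)}).\]
Choose sets $S_k$ on which $f$ is injective with $\nu(\omega\setminus S_k)<1/h(k)$, and let $S=\bigcup_{k\in D}(S_k\cap R_k)$. Then $f$ is injective on $S$, and $f[S]\notin f(\cU_i)$ for $i<r$. For $H$ and $j$ as above and $k=k(H,j)$, we have $\nu(H\cap R_k)>1/h(j)\geq1/h(k)$, whence $\nu(H\cap S)>0$. This proves the claim.

By recursion on $\alpha<\kappa$, starting with the cofinite filter, apply the claim to $f_\alpha$ and add the resulting set $S_\alpha$ to the filter. The final filter consists of sets of positive measure, so it extends to some $\cU\in[\cF_\nu]$. Each $f_\alpha$ is injective on $S_\alpha\in\cU$ and satisfies $f_\alpha(\cU)\neq f_\alpha(\cU_i)$ for $i<r$. Since the $f_\alpha$ are cofinal over $\cF_\nu$, the ultrafilter $\cU$ is as required.
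\end{proof}

\begin{cor}\label{cor:equiv}
The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item There are infinitely many $Q$-points.
\item There is a $Q$-filter $\cF$ such that $[\cF]$ is homeomorphic to $\beta\omega$ and its elements are pairwise non-isomorphic.
\item There is an infinite closed set of $Q$-points.
\item Some $Q$-point is not a weak $P$-point.
\item There is a non-atomic $Q$-measure.
\item There is a non-atomic $Q^+$-measure.
\item The $Q$-points are cofinal in the Rudin--Keisler order.
\item There are $2^{\fc}$ many pairwise Rudin--Keisler incomparable Tukey-top $Q$-points.
\end{enumerate}
\end{cor}

\begin{proof}
We proved (a)$\Rightarrow$(b) in the previous section, (b)$\Rightarrow$(c)$\Rightarrow$(d) is clear, and (d)$\Rightarrow$(a) is Proposition \ref{prop:weakP}.

Assume (b), and take a discrete sequence $\langle\cW_j:j\in\omega\rangle$ in $[\cF]$ and any non-atomic measure $\lambda$. Then $A\mapsto\lambda(\{j:A\in\cW_j\})$ is a non-atomic $Q$-measure (compare \cite[Proposition 4.9]{HO}), so (e) holds. Trivially (e) implies (f), and (f) implies (a) by Lemma \ref{lem:almost} and Theorem \ref{thm:measure}.

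By \cite[Fact 4.11 and Proposition 4.12]{HO}, every infinite closed subset of $\omega^*$ is Rudin--Keisler cofinal and has $2^{\fc}$ many pairwise incomparable Tukey-top elements. So (c) implies (g) and (h). Each of these implies (a), in the case of (g) because an ultrafilter has at most $\fc$ predecessors.
\end{proof}

The following was proved for $Q$-measures in \cite{BMMS}.

\begin{cor}
If there is a $Q^+$-measure, then there is a $Q$-point.
\end{cor}

\begin{proof}
By Lemma \ref{lem:almost} there is an almost $Q$-measure $\nu$. If it is non-atomic, apply Theorem \ref{thm:measure}. If not, then for some $\varepsilon>0$ no finitely many sets of measure $<\varepsilon$ cover $\omega$. Hence some ultrafilter contains all sets of measure $>1-\varepsilon$, and it is a $Q$-point.
\end{proof}

\section{Closed sets of representatives}

We turn to items (3) and (4) of the Main Theorem.

\subsection{A model in which one closed set represents all $Q$-points}

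Fix $e:\omega\to\omega$ taking every value infinitely often, and an injection $t\mapsto\#t$ from the strictly increasing finite sequences of natural numbers into $\omega$. Given a sequence $\bar\cR=\langle\cR_n:n\in\omega\rangle$ of Ramsey ultrafilters, write $\cR_t=\cR_{e(|t|)}$. The Laver forcing $\LR$ consists of the trees $T$ of strictly increasing finite sequences having a stem $s$ such that $\{m:t^\frown m\in T\}\in\cR_t$ whenever $s\subseteq t\in T$. It is ordered by inclusion and is $\sigma$-centered. If $\ell$ is the generic real, then $\ell_n=\{\ell(k):e(k)=n\}$ is a pseudo-intersection of $\cR_n$.

We recall the usual analysis of names. Say that $t$ \emph{favors} a sentence $\varphi$ if some condition with stem $t$ forces it. Conditions with the same stem can be intersected, and $t$ favors $\varphi$ if and only if $t^\frown m$ does for $\cR_t$-many $m$. Every $t$ favors exactly one of $\varphi$ and $\neg\varphi$. Indeed, if $t$ favored neither, we could build a condition with stem $t$ in which no node extending $t$ favors either, and no stronger condition would decide $\varphi$.

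Let $\dot x$ name an element of ${}^\omega\omega$ bounded by a given ground model function, and let $x_t(i)$ be the value of $\dot x(i)$ favored by $t$. Every condition $T$ with stem $s$ satisfies
\begin{equation}\label{eq:values}
T\Vdash\dot x(i)\in\{x_t(i):s\subseteq t\in T\}.
\end{equation}
Since $\cR_t$ is a $P$-point, there is $A_t\in\cR_t$ such that
\begin{equation}\label{eq:conv}
x_{t^\frown m}\to x_t\text{ pointwise as }m\to\infty\text{ in }A_t.
\end{equation}

A forcing has the \emph{Laver property} if for every $x\in{}^\omega\omega$ in the extension that is bounded by a ground model function, there is a ground model sequence of sets $c(i)$ with $|c(i)|\leq2^i$ and $x(i)\in c(i)$ for all $i$. For a single ultrafilter the next lemma is known; see \cite{HOLaver}.

\begin{lem}\label{lem:laver}
$\LR$ has the Laver property.
\end{lem}

\begin{proof}
In the notation above, the function
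\[\Delta_t(m)=\min\bigl(\{m\}\cup\{i:x_{t^\frown m}(i)\neq x_t(i)\}\bigr)\]
is finite-to-one on $A_t$. Shrink $A_t$ within $\cR_t$ so that $\Delta_t$ is injective and greater than $\#t$ on it. Prune a given condition so that, from the stem on, the successors of $t$ come from $A_t$. If the value at $i$ changes between nodes $t$ and $t^\frown m$ of this part of the tree, then $\#t<\Delta_t(m)\leq i$. So the set in \eqref{eq:values} has at most $1+\binom{i+1}{2}\leq2^i$ elements.
\end{proof}

\begin{lem}\label{lem:kill}
Let $\cF=\bigcap_n\cR_n$, and let $\cE$ be an ultrafilter with $f(\cF)\not\subseteq f(\cE)$ for all finite-to-one $f$. If $\dot{\mathbb Q}$ is forced to have the Laver property, then $\LR*\dot{\mathbb Q}$ forces that no $Q$-point contains $\cE$.
\end{lem}

\begin{proof}
A $Q$-point of the extension has a member with at most one element in each interval $[\ell(k-1),\ell(k))$, where $\ell(-1)=0$. By the Laver property of $\mathbb Q$, this member is contained in a set $C\in V[\ell]$ with $|C\cap\ell(k)|\leq2^{k+1}$ for all $k$. It suffices to show that every such $C$ is almost disjoint from a member of $\cE$.

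Let $\dot C$ be an $\LR$-name forced to be such a set, and let $T$ be a condition with stem $s$. Let $C_t$ be the set of $i$ for which $t$ favors $i\in\dot C$. If $c\subseteq C_t$ is finite, then $t$ favors $c\subseteq\dot C\cap\dot\ell(|t|)$. Hence $|C_t|\leq2^{|t|+1}$. Choose $A_t$ as in \eqref{eq:conv} for the characteristic function of $\dot C$. Then the sets
\[D_{t,m}=\{m\}\cup(C_{t^\frown m}\setminus C_t)\]
are finite, and $\min D_{t,m}\to\infty$ as $m\to\infty$ in $A_t$. So we can choose $0=j_0<j_1<\cdots$ such that $\max D_{t,m}<j_{k+2}$ whenever $\#t\leq k$, $m\in A_t$ and $\min D_{t,m}<j_{k+1}$. For each $t$ and almost all $m\in A_t$, the set $D_{t,m}$ then lies in the union of two adjacent intervals of the form $[j_k,j_{k+1})$.

Apply Fact \ref{fact:glue} to these intervals and the filter $\cE\cap\cF$, obtaining $H\in\cE\cap\cF$ and $g$. Take $N\in g(\cF)\setminus g(\cE)$, and put $F=H\cap g^{-1}[N]\in\cF$ and $E=H\setminus g^{-1}[N]\in\cE$. A point of $E$ and a point of $F$ never lie in equal or adjacent intervals. Therefore $D_{t,m}\cap E=\varnothing$ for each $t$ and almost all $m\in A_t\cap F$. Prune $T$, from the stem on, to such successors. By induction on length, $C_t\cap E\subseteq C_s$ for all $t\supseteq s$ in the pruned tree. By \eqref{eq:values}, this tree forces that $\dot C\cap E$ is contained in the finite set $C_s$.
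\end{proof}

\begin{proof}[Proof of item (3) of the Main Theorem]
Over a model of \textsf{GCH}, form a countable support iteration of length $\omega_2$ with iterands $\mathbb L(\bar\cR^\alpha)$. Write $V_\alpha$ for the model after $\alpha$ steps. We use the following standard facts (see \cite{Abr,BJ}). The iteration is proper and $\aleph_2$-c.c., \textsf{CH} holds in $V_\alpha$ for $\alpha<\omega_2$, no real appears for the first time at a stage of uncountable cofinality, and countable support iterations of proper forcings with the Laver property have the Laver property.

In $V_\alpha$, we choose pairwise non-isomorphic Ramsey ultrafilters $\cR_n^\alpha$ such that $\cR_n^\beta\cup\{\ell_n^\beta\}\subseteq\cR_n^\alpha$ for all $\beta<\alpha$, where $\ell^\beta$ is the generic real added at stage $\beta$. If $\alpha$ is zero, a successor, or of countable cofinality, the $\subseteq^*$-decreasing sequence $\langle\ell_n^\beta:\beta<\alpha\rangle$ has an infinite pseudo-intersection $B_n$. By \textsf{CH} there are infinitely many non-isomorphic Ramsey ultrafilters, and we move the $n$-th of them onto $B_n$. If $\alpha\leq\omega_2$ has uncountable cofinality, the unions $\cR_n^\alpha=\bigcup_{\beta<\alpha}\cR_n^\beta$ are as required.

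In $V_{\omega_2}$, let $\cF=\bigcap_n\cR_n^{\omega_2}$. By Lemma \ref{lem:stable}, this is a $Q$-filter and $[\cF]$ is a copy of $\beta\omega$ consisting of pairwise non-isomorphic $Q$-points. Suppose that a $Q$-point $\cE$ is isomorphic to none of them. Then $f(\cF)\not\subseteq f(\cE)$ for every finite-to-one $f$, since otherwise $\cF\cup\{f^{-1}[N]:N\in f(\cE)\}$ would extend to an element of $[\cF]$ nearly coherent with $\cE$.

By the usual reflection argument, as in \cite{HHS,HHO}, there is $\delta<\omega_2$ of cofinality $\omega_1$ such that $\cE\cap V_\delta\in V_\delta$ and $f(\cF)\setminus f(\cE)$ has an element in $V_\delta$ for each finite-to-one $f\in V_\delta$. As $\cF\cap V_\delta=\bigcap_n\cR_n^\delta$, the hypothesis of Lemma \ref{lem:kill} holds in $V_\delta$ for $\cE\cap V_\delta$. By Lemma \ref{lem:laver}, the passage from $V_{\delta+1}$ to $V_{\omega_2}$ has the Laver property. Hence no $Q$-point of $V_{\omega_2}$ contains $\cE\cap V_\delta$, a contradiction.
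\end{proof}

\subsection{A counterexample under \textsf{CH}}

The example is an analogue of the HFD spaces of Hajnal and Juh\'asz \cite{HJ}: every infinite subfamily becomes dense once a suitable finite-to-one map is applied.

\begin{thm}[\textsf{CH}]\label{thm:CH}
There are pairwise non-isomorphic $Q$-points $\cU_n$, $n\in\omega$, with the following property. For every infinite $A\subseteq\omega$ there is a finite-to-one $f$ such that each $f(\cU_m)$ is an accumulation point of $\{f(\cU_n):n\in A\}$.
\end{thm}

Enumerate $[\omega]^\omega$ as $\{A_\beta:\beta<\omega_1\}$. An \emph{approximation} of length $\alpha<\omega_1$ consists of a countable algebra $\cB\subseteq\mathcal P(\omega)$ containing the finite sets, ultrafilters $u_n$ of $\cB$, $n\in\omega$, containing the cofinite sets, and interval partitions $I_\beta$, $\beta<\alpha$, subject to the conditions below. Here $s_\beta(Z)$ is the union of the intervals of $I_\beta$ that meet $Z$.
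\begin{enumerate}[label=(A\arabic*)]
\item $\cB$ is closed under each $s_\beta$. For $\beta<\gamma<\alpha$, almost every interval of $I_\gamma$ is a union of intervals of $I_\beta$.
\item If $\beta<\alpha$, $m\in\omega$ and $B\in u_m$, then $s_\beta(B)\in u_n$ for infinitely many $n\in A_\beta$.
\end{enumerate}

\begin{lem}\label{lem:extend}
Given an approximation, let $\cB'\supseteq\cB$ be a countable algebra closed under each $s_\beta$. For finitely many $n$, let $Z_n\in\cB'$ be a set that meets every infinite member of $\cB$. Then the ultrafilters $u_n$ extend to ultrafilters $u_n'$ of $\cB'$ that satisfy \textup{(A2)}, with $Z_n\in u_n'$ whenever $Z_n$ is defined.
\end{lem}

\begin{proof}
We first isolate the sets that have to be kept out of $u_m'$. Let $\cJ_m^0$ consist of the subsets of $\omega$ disjoint from some member of $u_m$. For an ordinal $\xi>0$, let $\cJ_m^\xi$ consist of the members of $\cJ_m^{<\xi}=\bigcup_{\eta<\xi}\cJ_m^\eta$ and of all sets $Y$ for which there is a \emph{witness} $(\beta,B)\in\alpha\times u_m$, meaning that
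\[s_\beta(Y\cap B)\in\cJ_n^{<\xi}\quad\text{for almost all }n\in A_\beta.\]
Put $\cJ_m=\bigcup_\xi\cJ_m^\xi$. We verify four properties.

\smallskip
(i) \emph{If $Y\in\cJ_m^\xi$, $B\in u_m$ and $Y'\cap B\subseteq^*Y$, then $Y'\in\cJ_m^\xi$.} Removing finitely many points from $B$, assume $Y'\cap B\subseteq Y$. The case $\xi=0$ is clear. By induction, if $(\beta,B')$ is a witness for $Y$, then $(\beta,B\cap B')$ is one for $Y'$.

\smallskip
(ii) \emph{If $Y\notin\cJ_m$ and $\beta<\alpha$, then $s_\beta(Y)\notin\cJ_n$ for infinitely many $n\in A_\beta$.} Otherwise $(\beta,\omega)$ would be a witness for $Y$ at some level.

\smallskip
(iii) \emph{Each $\cJ_m$ is closed under finite unions.} Let $Y_i\in\cJ_m^{\xi_i}$ for $i<2$, with $\xi_i$ minimal. We argue by induction on the natural sum of $\xi_0$ and $\xi_1$, for all $m$ at once. If some $\xi_i$ is $0$, use (i). Otherwise take witnesses $(\beta_i,B_i)$, say with $\beta_0\leq\beta_1$, and put $Y_i'=s_{\beta_i}(Y_i\cap B_i)$. Since $s_{\beta_1}(Y_1')=Y_1'$, the pair $(\beta_1,\omega)$ witnesses that $Y_1'\in\cJ_n^{\xi_1}$ for \emph{every} $n$. For almost all $n\in A_{\beta_0}$ we also have $Y_0'\in\cJ_n^{<\xi_0}$, and so $Y_0'\cup Y_1'\in\cJ_n$ by induction. By (A1),
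\[s_{\beta_0}\bigl((Y_0\cup Y_1)\cap B_0\cap B_1\bigr)\subseteq^*Y_0'\cup Y_1'.\]
By (i), the pair $(\beta_0,B_0\cap B_1)$ thus witnesses that $Y_0\cup Y_1\in\cJ_m$.

\smallskip
(iv) \emph{If $C\in u_m$ and $Y$ meets every infinite member of $\cB$ contained in $C$, then $Y\notin\cJ_m$.} We show $Y\notin\cJ_m^\xi$ by induction on $\xi$, for all $m$, $C$ and $Y$. The case $\xi=0$ is clear. Suppose that $(\beta,B)$ witnesses $Y\in\cJ_m^\xi$. By (A2), there is $n$ with $s_\beta(B\cap C)\in u_n$ and $s_\beta(Y\cap B)\in\cJ_n^{<\xi}$. Let $D\in\cB$ be an infinite subset of $s_\beta(B\cap C)$. Then $s_\beta(D)\cap B\cap C$ is an infinite member of $\cB$, so it meets $Y$. It follows that $D$ meets $s_\beta(Y\cap B)$. As $D$ was arbitrary, this contradicts the induction hypothesis.

\smallskip
Consider the sequences $\langle C_n:n\in\omega\rangle$ with $C_n\in\cB'\setminus\cJ_n$ for all $n$ and $C_n=\omega$ for almost all $n$, ordered by coordinatewise inclusion. By (iv), the sets $Z_n$, with $\omega$ in the other coordinates, form such a sequence. Let $B\in\cB'$, $m,k\in\omega$ and $\beta<\alpha$. By (iii), any such sequence can be refined so that $C_m\subseteq B$ or $C_m\cap B=\varnothing$. If $C_m\subseteq B$, then by (i) and (ii) it can be refined further so that $C_n=s_\beta(B)$ for some $n\in A_\beta$ above $k$. Starting from the sequence given by the $Z_n$, build a decreasing chain that meets these countably many requirements. Let $u_n'$ be the ultrafilter of $\cB'$ generated by the $n$-th coordinates. It is disjoint from $\cJ_n^0$, so it extends $u_n$, and (A2) holds by construction.
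\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CH}]
List in order type $\omega_1$ all triples $(f,m,n)$ with $f$ finite-to-one and $m\neq n$. We build an increasing chain of approximations, beginning with the algebra of finite and cofinite sets and taking unions at limits.

Suppose that we have an approximation of length $\alpha$. The sets of left endpoints of the $I_\beta$ are $\subseteq^*$-decreasing. Using a sufficiently thin pseudo-intersection, choose $I_\alpha$ as in (A1) such that every infinite member of $\cB$ meets almost all of its intervals. Then $s_\alpha(B)$ is cofinite for all infinite $B\in\cB$, so we have an approximation of length $\alpha+1$. Let $(f,m,n)$ be the $\alpha$-th triple. Picking one point at a time, find disjoint sets $Z_m$ and $Z_n$, each meeting every infinite member of $\cB$, such that $f$ is injective on $Z_m\cup Z_n$. Apply Lemma \ref{lem:extend} with an algebra $\cB'$ containing $Z_m$, $Z_n$ and $A_\alpha$.

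In the end we obtain ultrafilters $\cU_n$ on $\omega$. For each triple $(f,m,n)$, the function $f$ is injective on a member of $\cU_m$, and $f(\cU_m)\neq f(\cU_n)$. So the $\cU_n$ are pairwise non-isomorphic $Q$-points. By (A2), the function that maps the $k$-th interval of $I_\beta$ to $k$ is as required for $A=A_\beta$.
\end{proof}

\begin{proof}[Proof of item (4) of the Main Theorem]
Let $X=\{\cU_n:n\in\omega\}$ be given by Theorem \ref{thm:CH}. Suppose that a closed set $K$ of $Q$-points contains an isomorphic copy $\cU_n'$ of $\cU_n$ for each $n$ in an infinite set $A$. Shrink $A$ so that $\langle\cU_n':n\in A\rangle$ is discrete, and then take $f$ as in the theorem. Lemma \ref{lem:cofinal}(i), applied to the filter $\bigcap_{n\in A}(\cU_n\cap\cU_n')$, gives an upper bound $g$ of $f$ with $g(\cU_n)=g(\cU_n')$ for all $n\in A$. The $g(\cU_n)$ are distinct, so by \eqref{eq:pull} the space $Y=\{g(\cU_n'):n\in A\}$ has no isolated points.

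By compactness, there are finitely many sets on each of which $g$ is injective, such that every element of $K$ contains one of them. Hence $Y$ is a finite union of discrete subspaces. This is impossible, since a discrete subspace of a Hausdorff space without isolated points is nowhere dense.
\end{proof}

\section{Closing Remarks and Questions}

By Corollary \ref{cor:equiv}, if there are only finitely many $Q$-points, then each of them is a weak $P$-point and contains a null set of every non-atomic measure. Countable sets and supports of measures both satisfy the countable chain condition, which suggests a common generalization.

\begin{question}
Suppose that some $Q$-point is an accumulation point of a c.c.c.\ subspace of $\omega^*$. Must there be infinitely many $Q$-points?
\end{question}

We also do not know whether clause (h) of Corollary \ref{cor:equiv} can be weakened as follows.

\begin{question}
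Does the existence of a single Tukey-top $Q$-point imply that there are infinitely many $Q$-points?
\end{question}

\end{document}
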